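\documentclass{amsart}
\usepackage{amssymb,esint,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Droplets under arbitrary forcing]{Optimal H\"older regularity of rate independent droplets under arbitrary forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the one-phase Bernoulli model of a droplet with contact angle hysteresis, for star-shaped data in any dimension. Feldman, Kim and Po\v{z}\'ar showed that a $C^{1,\alpha}$ contact line stays $C^{1,\min\{\alpha,1/2\}-}$ when the forcing is Lipschitz and piecewise monotone. We remove both hypotheses on the forcing. For every continuous forcing the minimizing movements converge, and the contact line is uniformly $C^{1,\beta}$ for all $\beta\le\alpha$ with $\beta<1/2$. This range is optimal: for $\alpha>1/2$ the normal has modulus of continuity $r^{1/2}|\log r|^N$ after $N$ changes of monotonicity, and an initially round drop attains this modulus for every $N$. The main tool is a Schauder estimate for arbitrarily long sequences of thin obstacle problems, which rests on a Hardy inequality for nonnegative functions.
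\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper determines the H\"older regularity of the contact line in a model of slow droplet motion, with no monotonicity assumption on the driving force.

The edge of a drop on a real surface stays put until the contact angle reaches an advancing or a receding threshold. We work with the model of this effect studied by Feldman, Kim and Po\v{z}\'ar \cite{FKP1,FKP}, which simplifies that of \cite{DGO}. Let $K\subset\R^d$ be compact, $d\ge2$, and put $U=\R^d\setminus K$ and $q_\pm=(1\pm\mu_\pm)^{1/2}$, where $\mu_+>0$ and $0<\mu_-<1$. The height $u(t)\ge0$ of the drop takes a prescribed value $F(t)>0$ on $K$. With $\Omega(t)=\{u(t)>0\}$ it satisfies
\begin{equation}\label{e.stable}
\Delta u(t)=0\ \text{ in }\Omega(t)\cap U,\qquad q_-\le|\nabla u(t)|\le q_+\ \text{ on }\partial\Omega(t).
\end{equation}
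The contact line $\partial\Omega(t)$ may advance only where the slope is $q_+$, and recede only where it is $q_-$.

For piecewise monotone $F$ this law is made precise by the \emph{obstacle solution} of \cite{FKP}. If $F$ increases on $[s,t]$, then $u(t)$ is the least supersolution of \eqref{e.stable} above $u(s)$. If $F$ decreases, it is the greatest subsolution below $u(s)$. For any $F$ one can also form the \emph{minimizing movements} $u_\delta$. They are constant on the intervals $[k\delta,(k+1)\delta)$, and $u_\delta(k\delta)$ minimizes
\begin{equation}\label{e.mm}
\int_U|\nabla w|^2+\one_{\{w>0\}}\,dx+\mu_+|\{w>0\}\setminus\Omega|+\mu_-|\Omega\setminus\{w>0\}|
\end{equation}
among $w$ with $w=F(k\delta)$ on $K$, where $\Omega$ is the previous positivity set.

We keep the geometric setting of \cite{FKP} throughout. Thus $\partial K$ is $C^2$, $\Omega_0=\Omega(0)\supset K$ is a bounded $C^{1,\alpha}$ domain with $0<\alpha<1$, both sets are star-shaped with respect to all points of a ball $B_*$ centered at the origin, and $u(0)$ satisfies \eqref{e.stable}. If $F$ is Lipschitz and changes monotonicity finitely often, then \cite[Theorem 1.4]{FKP} states that $u_\delta$ converges to the obstacle solution, and that this solution is uniformly $C^{1,\beta}$ in space for $\beta<\min\{\alpha,\frac12\}$. The estimate deteriorates at each change of monotonicity. Our main result needs only the continuity of $F$.

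\begin{theorem}\label{t.main}
Let $d\ge2$ and let $F:[0,T]\to(0,\infty)$ be continuous.
\begin{enumerate}[label=(\roman*)]
\item The minimizing movements converge to a limit $u$, and
\[\|u_\delta-u\|_\infty\le C\sup_{|t-s|\le\delta}|F(t)-F(s)|.\]
The map $F\mapsto u$ is locally Lipschitz in the uniform norm, and $u$ is the obstacle solution when $F$ is Lipschitz and piecewise monotone.
\item Each $\Omega(t)$ is star-shaped with respect to $B_*$. Both $\|u(t)-u(s)\|_\infty$ and the Hausdorff distance from $\partial\Omega(t)$ to $\partial\Omega(s)$ are at most $C\osc_{[s,t]}F$.
\item For every $\beta\le\alpha$ with $\beta<\frac12$, the contact line $\partial\Omega(t)$ and the restriction of $u(t)$ to $\overline{\Omega(t)\cap U}$ are $C^{1,\beta}$, uniformly in $t\in[0,T]$.
\end{enumerate}
\end{theorem}

The substance is in (iii). In \cite{FKP} the optimal regularity is expected to be $C^{1,1/2}$. Our second result shows that this endpoint fails, and measures the failure. Let $I_0$ be the closed interval of those $f>0$ for which $fu(0)/F(0)$ satisfies \eqref{e.stable}. Call $t$ a \emph{high record} if $F(t)=\max_{[0,t]}F>\max I_0$, and a \emph{low record} if $F(t)=\min_{[0,t]}F<\min I_0$. Let $N(F)\ge0$ be the supremum of the $j$ for which there are records $t_0<\dots<t_j$ of alternating type.

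The number $N(F)$ is at most the number of changes of monotonicity. Between records of opposite type $F$ crosses both $I_0$ and its whole previous range. Hence $N(F)$ is finite for every continuous $F$, unless $I_0$ is a point and $F-F(0)$ changes sign infinitely often as soon as $F$ starts to vary.

\begin{theorem}\label{t.log}
Let $d\ge2$ and $\ell(r)=\log(e+1/r)$.
\begin{enumerate}[label=(\roman*)]
\item Let $F$ be continuous with $N=N(F)<\infty$. Uniformly in $t$, the gradient of $u(t)$ on $\overline{\Omega(t)\cap U}$, and hence the normal of $\partial\Omega(t)$, has modulus of continuity
\[C_Nr^{1/2}\ell(r)^{N}\ \text{ if }\alpha>\tfrac12,\qquad C_Nr^{1/2}\ell(r)^{N+1}\ \text{ if }\alpha=\tfrac12.\]
\item Neither power of $\ell$ can be lowered, for any $N\ge0$. More precisely, there are balls $K\subset\Omega_0$ and, for each $N$, a smooth $F$ with $N$ changes of monotonicity, such that a plane section of $\partial\Omega(T)$ is locally the graph of a function $g$ with
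\[|g(s)|\sim c\,s^{3/2}|\log s|^N\quad\text{as }s\downarrow0,\qquad c>0.\]
\item The forcings in (ii) take values in a fixed compact subset of $(0,\infty)$, but the domains $\Omega(T)$ are not bounded in $C^{1,\beta}$ as $N\to\infty$, for any $\beta>0$.
\end{enumerate}
\end{theorem}

So the range of exponents in Theorem \ref{t.main}(iii) is optimal. The bound there depends on the modulus of continuity of $F$, and it cannot depend on the range of $F$ alone.

The regularity of a single Bernoulli obstacle problem is due to Chang-Lara and Savin \cite{ChS}, who reach $C^{1,1/2}$ for a smoother outer obstacle, and to Ferreri and Velichkov \cite{FV}. For the linear thin obstacle problem, R\"uland and Shi \cite{RS} obtained the optimal exponent for $C^{1,\alpha}$ obstacles and found a logarithmic loss at $\alpha=\frac12$. Collins and Feldman \cite{CF} propagate $C^{1,\beta}$ regularity, $\beta<\frac12$, for minimizing movements without star-shapedness when $d\le4$. They too need piecewise monotone forcing, and they leave the endpoint open.

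The main new ingredient here is Theorem \ref{t.schauder}. It concerns a sequence of thin obstacle problems, each of which takes the previous solution as its obstacle, and gives a $C^{1,\beta}$ bound for all $\beta<\frac12$ that does not depend on the length of the sequence. A Hardy inequality controls a single step whatever the obstacle is. Joining $Q$ controlled pieces then costs only a power of $Q$. Finally, a counting argument shows that at scale $r$ only a power of $|\log r|$ pieces matter.

\subsection{Open questions}
When $N(F)=\infty$ and $\alpha\ge\frac12$ we obtain every exponent below $\frac12$, but no logarithmic modulus. We also do not treat forcing that depends on $x$, or data that are not star-shaped.

\subsection{Notations and conventions}
\begin{enumerate}[label=$\vartriangleright$]
\item Outside Section \ref{s.linear}, constants may depend on $d$, $\mu_\pm$, $K$, $B_*$, $\Omega_0$, the exponents involved, and positive upper and lower bounds for the forcing. In Section \ref{s.linear} they depend only on $d$ and the exponents.
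\item $[\,\cdot\,]_\beta$ is the $C^{0,\beta}$ seminorm.
\item Points of the half-space are $X=(x',y)$, and $B_r^+=B_r\cap\{y>0\}$.
\end{enumerate}

\section{Motivating examples}

The two remarks in this section are heuristic, and no proof relies on them.

\subsection{Resonance at a reversal}
Near a flat contact line in the plane, the displacement is the trace of a harmonic function $w$ of $z=s+iy$, and $w_y$ is the change in slope. An advancing front that has come from the right and stops at the origin leaves the profile $\re z^{3/2}$. Suppose that a receding front now reaches the origin from the left. The new profile must equal $s^{3/2}$ for $s>0$ and satisfy $w_y=0$ for $s<0$. No homogeneous function does this, and a factor $\log z$ is needed. Section \ref{s.example} shows that the droplet can be steered through this resonance any number of times.

\subsection{Infinitely many reversals}
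Suppose that the initial slope takes both values $q_\pm$, and that $F(t)=F(0)+t^2\sin(1/t)$. One part of the contact line advances and another recedes, in infinitely many alternating stages. Near a given point the motion has only one direction. However, the distant motion keeps changing the slope there, so we should not expect the stages to merge into one obstacle problem. This is the situation of Section \ref{s.linear}.

\section{Comparison properties of the minimizing movements scheme}

For a bounded domain $\Omega\supset K$ let $v_\Omega$ equal $1$ on $K$, vanish outside $\Omega$, and be harmonic in between. Put $\sigma_\Omega=|\nabla v_\Omega|$ on $\partial\Omega$. We call $\Omega$ a \emph{state} if it is star-shaped with respect to $B_*$, is $C^{1,\beta}$ for some $\beta>0$, and
\[I(\Omega):=\{f>0:\ q_-\le f\sigma_\Omega\le q_+\}\ne\emptyset.\]
Its radial function is denoted $R_\Omega$. By Hopf's lemma, for states $\Omega\subsetneq\Omega'$,
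\begin{equation}\label{e.hopf}
\sigma_\Omega<\sigma_{\Omega'}\quad\text{on }\partial\Omega\cap\partial\Omega'.
\end{equation}

The \emph{step problem} with data $(\Omega,f)$ asks for a continuous, compactly supported $u\ge0$, equal to $f$ on $K$ and harmonic in $\{u>0\}\cap U$, such that on $\partial\{u>0\}$
\begin{equation}\label{e.step}
q_-\le|\nabla u|\le q_+,\qquad |\nabla u|=q_+\text{ outside }\overline\Omega,\qquad|\nabla u|=q_-\text{ in }\Omega.
\end{equation}
These conditions are meant in the viscosity sense of \cite[Definition 4.2]{FKP}. Lower bounds at $x$ apply to all $p\in D_+u(x)$, that is, all $p$ with $u\le p\cdot(\cdot-x)+o(|\cdot-x|)$ in $\overline{\{u>0\}}$. Upper bounds apply to all $p$ in the subdifferential $D_-u(x)$. Every minimizer of \eqref{e.mm} solves the step problem. See \cite[Lemmas 3.2 and 3.3]{FKP1}, as used in \cite[Lemma 5.2]{FKP}, and \cite[Section 2]{CF} for the support.

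We use the result of \cite{FKP} only for a linear forcing that runs from a point of $I(\Omega)$ to $f$.

\begin{proposition}[{\cite[Theorems 1.4 and 3.6, Lemmas 4.11 and 4.15]{FKP}}]\label{p.FKP}
For every state $\Omega$ and $f>0$ there is a state $S_f\Omega$ such that $fv_{S_f\Omega}$ solves the step problem. It equals $\Omega$ if $f\in I(\Omega)$, contains $\Omega$ if $f>\max I(\Omega)$, and is contained in $\Omega$ if $f<\min I(\Omega)$. For $\beta<\min\{\alpha,\frac12\}$ its $C^{1,\beta}$ norm is bounded in terms of the $C^{1,\alpha}$ norm of $\Omega$.
\end{proposition}

The next lemma is a form of the dilation argument in \cite[Appendix A]{FKP}.

\begin{lemma}\label{l.comp}
Let $u_i$ solve the step problem with data $(\Omega_i,f_i)$, $i=1,2$, and let at least one of them be the solution from Proposition \ref{p.FKP}. If $\lambda\ge1$, $\Omega_1\subset\lambda\Omega_2$ and $f_1\le\lambda f_2$, then $\{u_1>0\}\subset\lambda\{u_2>0\}$. In particular the step problem has only one solution.
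\end{lemma}

\begin{proof}
Let $\Lambda\ge\lambda$ be minimal with $\{u_1>0\}\subset\Lambda\{u_2>0\}$, and suppose that $\Lambda>\lambda$. The two sets then have a common boundary point $x$, and $u_1\le\lambda u_2(\cdot/\Lambda)$ by the maximum principle. One of these functions is $C^1$ up to its free boundary. Its gradient at $x$ is a vector $p\in D_+u_1(x)$ with $(\Lambda/\lambda)p\in D_-u_2(x/\Lambda)$. Thus $q_-\le|p|<(\Lambda/\lambda)|p|\le q_+$, and \eqref{e.step} forces $x\in\overline{\Omega_1}$ and $x/\Lambda\notin\Omega_2$. This contradicts $\overline{\Omega_1}\subset\lambda\overline{\Omega_2}\subset\Lambda\Omega_2$.
\end{proof}

A partition $0=s_0<s_1<\cdots$ defines the \emph{discrete evolution} $\Omega_k=S_{f_k}\Omega_{k-1}$, with $f_k=F(s_k)$. We write $v_k,\sigma_k,R_k$ for the associated functions. We pass to the limit as is customary for hysteresis operators \cite{KP}.

\begin{proof}[Proof of Theorem \ref{t.main}(i) and (ii)]
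By uniqueness, $u_\delta(k\delta)=f_kv_k$ for the partition $s_k=k\delta$. If two discrete evolutions start from the same state, Lemma \ref{l.comp} gives
\begin{equation}\label{e.contract}
\|\log R_k-\log R_k'\|_\infty\le\max_{j\le k}|\log f_j-\log f_j'|.
\end{equation}
In particular the $R_k$ are bounded. A radial barrier at the point of $\partial\Omega_k$ closest to $K$, together with $\sigma_k\le q_+/f_k$, keeps $\partial\Omega_k$ away from $K$. So the $v_k$ are uniformly Lipschitz, and $\|v_k-v_k'\|_\infty\le C\|R_k-R_k'\|_\infty$ by the maximum principle.

Since $S_fS_f=S_f$, we may apply \eqref{e.contract} to two piecewise constant forcings on a common refinement. Hence the discrete evolutions converge as the mesh tends to zero, at the stated rate, to a limit $\Omega(t)$ independent of the partitions. Put $u(t)=F(t)v_{\Omega(t)}$. The Lipschitz dependence on $F$ follows from \eqref{e.contract}. So does (ii), on comparing with the forcing frozen at time $s$. For piecewise monotone $F$, any partition containing $t$ and the turning times produces the obstacle solution at time $t$.
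\end{proof}

The following facts are related to the return point memory of order preserving systems \cite{Se}.

\begin{lemma}\label{l.memory}
Let $\Omega$ be a state, $\Omega'=S_f\Omega$ and $\Omega''=S_{f'}\Omega'$.
\begin{enumerate}[label=(\roman*)]
\item If $\Omega\subsetneq\Omega'\subsetneq\Omega''$ or $\Omega\supsetneq\Omega'\supsetneq\Omega''$, then $\Omega''=S_{f'}\Omega$.
\item If $\sigma_{\Omega'}$ is not constant, then neither is $\sigma_\Omega$, and $I(\Omega')\supset I(\Omega)\cup\{f\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We treat advancing steps, the receding case being symmetric. In (i) we have $f'>f$. A point of $\partial\Omega''\setminus\overline\Omega$ cannot lie on $\partial\Omega'$, since \eqref{e.hopf} would give $f'\sigma_{\Omega''}>f\sigma_{\Omega'}=q_+$. Hence $f'v_{\Omega''}$ solves the step problem with data $(\Omega,f')$.

For (ii), \eqref{e.hopf} and \eqref{e.step} give $\min\{\min\sigma_\Omega,q_+/f\}\le\sigma_{\Omega'}\le q_+/f<\max\sigma_\Omega$. If $\sigma_{\Omega'}$ is not constant, it follows that $\min\sigma_\Omega\le\min\sigma_{\Omega'}<\max\sigma_\Omega$. Both claims follow.
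\end{proof}

\section{Regularity theory of a single obstacle problem}

In this section $\omega(r)=r^\alpha\ell(r)^k$, with any $0<\alpha<1$ and $k\ge0$. Let $\omega^+$ be $\omega$ if $\alpha<\frac12$, $\omega\ell$ if $\alpha=\frac12$, and $r^{1/2}$ if $\alpha>\frac12$. Then
\[\omega(r)+r^{1/2}\Big(1+\int_r^1\omega(s)s^{-3/2}ds\Big)\le C\omega^+(r)\qquad\text{for }r\le1.\]

\begin{theorem}\label{t.onestep}
If the normal of a state $\Omega$ has modulus of continuity $C_0\omega$, and $\Omega'=S_f\Omega$, then $\nabla v_{\Omega'}$ has modulus of continuity $C\omega^+$ on $\overline{\Omega'\cap U}$, where $C$ depends on $C_0$.
\end{theorem}

\subsection{The hodograph transform}
Let $u$ be $C^1$ up to its free boundary, with $\nabla u$ close to $e_d$. As in \cite{KN}, define $w$ on $\{y\ge0\}$ by $u(x',y-w(x',y))=y$. Then $w(\cdot,0)$ is the outward displacement of the free boundary from $\{x_d=0\}$. The chain rule gives
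\begin{equation}\label{e.hodo}
\bA(\nabla w)=\big(\nabla'u,\tfrac12(|\nabla u|^2-1)\big),\qquad\dv\bA(\nabla w)=\Delta u,
\end{equation}
where
\[\bA(p)=\frac{p}{1-p_d}+\frac{|p|^2e_d}{2(1-p_d)^2}=:p+G(p),\qquad G(p)=O(|p|^2).\]

\subsection{Growth at a contact point}
A \emph{Signorini solution} is a continuous superharmonic function $z$, even in $y$, nonnegative on $\{y=0\}$ and harmonic off $\{y=z=0\}$. Such solutions obey the comparison principle, $|z|$ is subharmonic, and interior $C^{1,1/2}$ estimates hold in $\{y\ge0\}$ \cite{AC}. If $z(0)=\partial_yz(0^+)=0$, then $\rho^{-3}\fint_{\partial B_\rho}z^2$ is nondecreasing, by Almgren's formula \cite{ACS}.

\begin{lemma}\label{l.growth}
Let $w\in C(B_1)$ be superharmonic and even in $y$, with $|w|\le1$ and $w=o(|X|)$ at $0$. Suppose that $w\ge-|X|\omega(|X|)$ on $\{y=0\}$ and that $w$ is harmonic off $\{y=0,\ w\le|X|\omega(|X|)\}$. Then $|w|\le C|X|\omega^+(|X|)$.
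\end{lemma}

\begin{proof}
The function $\phi_1=-\sum_{i<d}\re(|y|+\mathrm{i}x_i)^{1+\alpha/2}$ is superharmonic, and $\phi_1\ge c|X|^{1+\alpha/2}$ on $\{y=0\}$. Fix $r\le\frac12$ and put $\phi=Cr\omega(r)\phi_1(\cdot/r)$, so that $\phi\ge|X|\omega(|X|)$ on $B_r\cap\{y=0\}$. For $s\in[0,1]$ let $z_s$ be the Signorini solution in $B_r$ with boundary values $w+(1-s)\phi+s|\phi|$.

Since $w+\phi$ is superharmonic and nonnegative on $\{y=0\}$, we have $z_0\le w+\phi$. Since $w-\phi-z_1$ is subharmonic where it is positive, we have $z_1\ge w-\phi$. Also $z_0\le z_s\le z_1\le z_0+2\sup_{B_r}|\phi|$. Therefore
\[|z_s-w|\le Cr\omega(r)\ \text{ in }B_r,\qquad z_0(0)=0,\qquad\partial_yz_1(0^+)=0.\]
The closed sets $\{s:z_s(0)=0\}$ and $\{s:\partial_yz_s(0^+)=0\}$ are thus nonempty, and they cover $[0,1]$. So they share a point $s$, and the monotonicity formula applies to this $z_s$. With $h(\rho)=(\rho^{-3}\fint_{\partial B_\rho}w^2)^{1/2}$ we get
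\[h(r/2)\le h(r)+Cr^{-1/2}\omega(r),\qquad\sup_{B_{r/2}}|w|\le Cr^{3/2}h(r)+Cr\omega(r).\]
Summing over dyadic $r$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.onestep}]
Assume $\Omega\subset\Omega'$. In the other case replace $w$ by $-w$ and $q_+$ by $q_-$. By Proposition \ref{p.FKP}, $\Omega'$ and $v=v_{\Omega'}$ are bounded in $C^{1,\alpha/2}$. Given $x_0\in\partial\Omega'$, choose coordinates with $x_0=0$ and inner normal $\nu(x_0)=e_d$, and let $w$ be the transform of $v/\sigma_{\Omega'}(x_0)$. After a fixed dilation $w$ is defined in $B_1^+$, and $|G(\nabla w)|\le C|X|^\alpha$. Let $\zeta=O(|X|^{1+\alpha})$ be the corrector of $G(\nabla w)$ from Lemma \ref{l.corrector}. The even extension of $w-\zeta$ has Laplacian $2\bA_d(\nabla w)\,\mathcal H^{d-1}|_{\{y=0\}}$.

Let $\Lambda=\partial\Omega\cap\partial\Omega'$, and suppose first that $x_0\in\Lambda$ and $f\sigma_{\Omega'}(x_0)=q_+$. The displacement $\psi$ of $\partial\Omega$ satisfies $|\psi|\le C|x'|\omega(|x'|)$. On $\{y=0\}$ we have $w\ge\psi$ and $\bA_d(\nabla w)\le0$, with $\bA_d(\nabla w)=0$ where $w>\psi$. Lemma \ref{l.growth} applies to a multiple of $w-\zeta$ and gives
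\begin{equation}\label{e.flat}
|w(X)|\le C|X|\omega^+(|X|).
\end{equation}

Next let $x\in\partial\Omega'$ be at small distance $\delta>0$ from $\Lambda$. Following a short path in $\partial\Omega'$ until it first meets $\Lambda$, we find a point $x_0$ as above with $|x-x_0|\le C\delta$. In $B_\delta(x)$ the slope is constant on the free boundary, and $v$ is $C\omega^+(\delta)$-flat by \eqref{e.flat}. The improvement of flatness of \cite{DS} gives $|\nu(x)-\nu(x_0)|\le C\omega^+(\delta)$ and, for $|\bar x-x|\le\delta/4$,
\[|\nu(x)-\nu(\bar x)|\le C\omega^+(\delta)(|x-\bar x|/\delta)^{3/4}\le C\omega^+(|x-\bar x|).\]
Far from $\Lambda$ it gives a $C^{1,3/4}$ bound directly. If $|\bar x-x|>\delta/4$, we compare both normals with normals on $\Lambda$, where they agree with those of $\Omega$. Hence $\nu$ has modulus $C\omega^+$.

Now at any $x_0\in\partial\Omega'$ the harmonic function $w-\zeta$ is $o(|X|)$ and has boundary values $O(|x'|\omega^+(|x'|))$. Poisson's formula yields \eqref{e.flat} there as well, and interior gradient estimates finish the proof.
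\end{proof}

\section{A Schauder estimate for irreversible evolutions}\label{s.linear}

\subsection{Definitions and main results}
We work in $\R^n$, $n=d-1$, with $\cN=(-\Delta)^{1/2}$, whose kernel is $b_n|y|^{-d}$.

\begin{theorem}\label{t.schauder}
Let $0<\beta<\frac12$. Let $g_0\le g_1\le\dots\le g_m$ be compactly supported $C^{1,\beta}$ functions and $\phi_k\in C^{0,\beta}(\R^n)$. Suppose that, for $1\le k\le m$,
\[\cN g_k+\phi_k\ge0\ \text{ in }\R^n,\qquad\text{with equality on }\{g_k>g_{k-1}\}.\]
Then $\max_k[\nabla g_k]_\beta\le C(n,\beta)\big([\nabla g_0]_\beta+\max_k[\phi_k]_\beta\big)$.
\end{theorem}

The proof studies the displacement near a point that stays pinned. A \emph{profile} is a continuous, compactly supported $W\ge0$ with $W(0)=0$, which is $C^{1,\ep}_{\rm loc}$ in $B_1$ for some $\ep>0$. We put
\begin{gather*}
d\lambda_W=b_nW(y)|y|^{-d}dy,\qquad a_W(r)=\int\min\{1,r/|y|\}\,d\lambda_W,\\
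\cL W=\cN W-\cN W(0)=\cN W+\lambda_W(\R^n).
\end{gather*}
We use the same notation for truncations of profiles, and for functions of subquadratic growth, where the two integrals in $\cL$ are combined. The function $a_W$ is nondecreasing and concave, and $a_W(r)=\lambda_W(B_r)+ra_W'(r)$. If $W(x)=0$, then
\begin{equation}\label{e.zero}
\cL W(x)=\int\Big(1-\frac{|y|^d}{|x-y|^d}\Big)d\lambda_W(y)\le a_W(d|x|).
\end{equation}
If $W$ vanishes in $B_{2|x|}$, the same formula gives
\begin{equation}\label{e.far}
|\cL W(x)|\le C\int\frac{|x|}{|y|}\,d\lambda_W(y).
\end{equation}

\begin{definition}
A \emph{chain} consists of profiles $0=W_0\le W_1\le\dots\le W_m$ and real numbers $c_0,\dots,c_m$ such that, for all $s<t$,
\begin{equation}\label{e.chain}
\cL(W_t-W_s)\le c_s-c_t\quad\text{on }A_t:=\{W_t>W_{t-1}\}\cap B_1.
\end{equation}
A \emph{window} is an interval $J=(s,t]$ of indices. We write $W_J=W_{s,t}=W_t-W_s$, with corresponding $\lambda_J$ and $a_J$, and $D_J=c_s-\min_{s\le k\le t}c_k$.
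\end{definition}

For $R\le1$ the rescaling $W\mapsto W(R\,\cdot)/R$ takes chains to chains and $a_J(r)$ to $a_J(Rr)$. Theorem \ref{t.schauder} will follow from the next estimate.

\begin{proposition}\label{p.decay}
Let $\beta<\frac12$. Every chain with $c_k\ge c_0$ for all $k$ satisfies $a_{0,m}(r)\le Cr^\beta a_{0,m}(1)$ for $r\le1$.
\end{proposition}

We record two consequences of the definition. Let $J=(s,t]$, $x\in B_1$ and $W_J(x)>0$, and let $\tau=\tau(x)$ be the last index in $J$ with $x\in A_\tau$. Applying \eqref{e.chain} to $W_{s,\tau}$ and \eqref{e.zero} to $W_{\tau,t}$ gives
\begin{equation}\label{e.LS}
\cL W_J(x)\le c_s-c_\tau+a_{\tau,t}(d|x|).
\end{equation}
Together with \eqref{e.zero} this shows that $\cL W_J(x)\le D_J+a_J(d|x|)$ in all of $B_1$. For $|x|\le\frac12$ we then have $\cN(W_J\one_{B_{4|x|}})\le D_J+Ca_J(|x|)$ in $B_{|x|/2}(x)$, by \eqref{e.far}. The mean value inequality for $\cN$, averaged over radii between $|x|/4$ and $|x|/2$, yields
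\begin{equation}\label{e.sup}
W_J(x)\le C|x|\big(D_J+a_J(|x|)\big)\qquad\text{for }|x|\le\tfrac12.
\end{equation}

\subsection{An initial decay estimate}

\begin{lemma}\label{l.crude}
Let $J=(s,t]$ be a window and $r\le\rho\le\frac18$. If $A_t$ meets $B_r$, then $c_t-c_s\le Ca_J(r)$. In all cases, for some $\beta_0=\beta_0(n)\in(0,\frac14)$,
\begin{equation}\label{e.crude}
\lambda_J(B_r)\le D_J+Cra_J'(r),\qquad a_J(r)\le D_J+(r/\rho)^{\beta_0}a_J(\rho).
\end{equation}
\end{lemma}

\begin{proof}
Fix $R<1$ and a standard cutoff $\chi$ equal to $1$ on $B_{R/4}$ and supported in $B_{R/2}$. Let $HV$ agree with $V$ outside $B_R$ and be $\cN$-harmonic in $B_R$. For a profile $W$ set
\[\mathcal BW=(1-\chi)H(W\one_{B_{2R}})+W\one_{\R^n\setminus B_{2R}}.\]
The map $\mathcal B$ is linear and positive. The function $\mathcal BW$ is continuous, vanishes on $B_{R/4}$, and equals $W$ outside $B_R$. In $B_R$, $\cN$ of its first term equals $-\cN(\chi H(W\one_{B_{2R}}))$. We estimate this with the Poisson kernel $c(R^2-|x|^2)^{1/2}(|y|^2-R^2)^{-1/2}|x-y|^{-n}$, and the second term with \eqref{e.far}. The result is that $\cN\mathcal BW\ge-\Pi(W)$ in $B_R$, where
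\[\Pi(W)=\int_{|y|>R}\Big(1+C\frac R{|y|}\Big(1-\frac R{|y|}\Big)^{-1/2}\Big)d\lambda_W.\]

Put $p_k=c_k+\lambda_{W_k}(\R^n)-\Pi(W_k)$. We claim that $p_t<p_s$ if $A_t$ meets $B_{R/4}$. If not, choose $j<t$ minimizing $p_k$ over $s\le k\le t$. We show by induction that $W_{j,k}\le\mathcal BW_{j,k}$ for $j\le k\le t$. At a positive maximum $x$ of the difference we have $x\in B_R$ and
\[W_{j,k}(x)>\mathcal BW_{j,k}(x)\ge\mathcal BW_{j,k-1}(x)\ge W_{j,k-1}(x).\]
So $x\in A_k$, and \eqref{e.chain} gives $0<\cN(W_{j,k}-\mathcal BW_{j,k})(x)\le p_j-p_k\le0$, which is absurd. Thus $W_{j,t}=0$ on $B_{R/4}$, contrary to the assumption on $A_t$.

If $A_t$ meets $B_r$, averaging the inequality $p_t<p_s$ over $R\in(4r,8r)$ gives
\[c_t-c_s+\lambda_J(B_r)\le C\int_{|y|>r}\frac r{|y|}\,d\lambda_J=Cra_J'(r)\le Ca_J(r).\]
For a general $J$ we apply this to $(s,k]$, where $k\in J$ is the last index, if any, for which $A_k$ meets $B_r$. This proves the first inequality in \eqref{e.crude}. It implies $a_J\le D_J+\beta_0^{-1}ra_J'$, so $r^{-\beta_0}(a_J(r)-D_J)$ is nondecreasing.
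\end{proof}

\subsection{A Hardy inequality for nonnegative functions}
The exponent $\frac12$ enters through the next lemma. The quadratic form in it is indefinite, so the sign of $W$ is essential. Diagonalization by the Mellin transform is standard for Hardy inequalities, see \cite{Y}. The decomposition in Step 1 is borrowed from Colombo, Spolaor and Velichkov \cite{CSV}.

\begin{lemma}\label{l.hardy}
Let $0<\gamma<\frac12$. There is $c>0$ such that, for all Lipschitz $W\ge0$ with compact support in $\R^n\setminus\{0\}$,
\[\int W\,\cL W\,|x|^{-n-1-2\gamma}dx\ge c\int W^2|x|^{-n-2-2\gamma}dx.\]
\end{lemma}

\begin{proof}
We may assume that $W$ is smooth. Let $P(u)=\Gamma(u+\frac12)/\Gamma(u)$, and let $Y$ be a spherical harmonic of degree $l$. The homogeneous harmonic extension of $|x|^{1+z}Y$ to the half-space has outer normal derivative $m_l(z)|x|^zY$, where
\[m_l(z)=2P\big(\tfrac{n+l+z}2\big)P\big(\tfrac{l-1-z}2\big).\]
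For $-1<\re z<0$ this is the formula for $\cN(|x|^{1+z}Y)$ given by the Fourier transform \cite[Chapter IV]{SW}, and it persists by analytic continuation. Apply it to the Mellin representation of $W$, and move the line of integration to $\re z=\gamma$. The only pole crossed is that of $m_0$ at $z=0$, and it contributes the constant $\cN W(0)$.

Write $W=|x|^{1+\gamma}\Phi(\log|x|,x/|x|)$. Let $\hat\Phi_l(\xi)\in L^2(S^{n-1})$ be the component of degree $l$ of the Fourier transform of $\Phi$ in its first variable. By Plancherel's theorem we must show that
\begin{equation}\label{e.goal}
\sum_l\int\re m_l(\gamma+i\xi)\,\|\hat\Phi_l(\xi)\|^2d\xi\ge c\sum_l\int\|\hat\Phi_l(\xi)\|^2d\xi.
\end{equation}
The reflection formula $P(u)=\tan(\pi u)P(\frac12-u)$ gives
\begin{align*}
m_0(z)&=\cot(\tfrac{\pi z}2)G_0(z),&G_0(z)&=2P(\tfrac{n+z}2)P(\tfrac{2+z}2),\\
m_1(z)&=-\tan(\tfrac{\pi z}2)G_1(z),&G_1(z)&=2P(\tfrac{n+1+z}2)P(\tfrac{1+z}2).
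\end{align*}

\emph{Step 1.} The form $\mathcal Q(f)=\sum_lm_l(\frac12)\|f_l\|^2$ is nonnegative for smooth $f\ge0$ on $S^{n-1}$. Indeed, only its coefficient with $l=1$ is negative. Choose $e\in\R^n$ so that $h(\theta)=(e\cdot\theta)_+^{3/2}$ has the same component of degree one as $f$. The extension $\re(e\cdot x+i|e|y)^{3/2}$ of $h$ has outer normal derivative $\frac32|e|(e\cdot x)_-^{1/2}$. Hence $\mathcal Q(h)=0$ and $\mathcal Q(f,h)\ge0$, and $\mathcal Q(f)=\mathcal Q(f-h)+2\mathcal Q(f,h)\ge0$.

Now $1/\cosh\pi\xi=|\Gamma(\frac12-i\xi)|^2/\pi$, and $\Gamma(\frac12-i\xi)$ is the Fourier transform of the positive function $\exp(s/2-e^s)$. Convolve $\Phi$ with this function in the first variable, apply $\mathcal Q$, and integrate. We obtain
\begin{equation}\label{e.copos}
\sum_l\int\frac{m_l(\frac12)}{\cosh\pi\xi}\,\|\hat\Phi_l(\xi)\|^2d\xi\ge0.
\end{equation}

\emph{Step 2.} We collect some facts about $P$. The beta integral gives $P(u)=\sum_{j\ge0}p_ju/(u+j+\frac12)$ with $p_j>0$. Term by term, for $u>0$ and $v\ge0$,
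\begin{gather*}
0\le\re P(u+iv)-P(u)\le\tfrac vu\im P(u+iv),\\
0\le\im P(u+iv)\le\tfrac vu\re P(u+iv).
\end{gather*}
Let $\xi\ge0$, which suffices by symmetry. In each factor of $G_0(\gamma+i\xi)$ and $G_1(\gamma+i\xi)$ we have $v/u\le\xi$. Multiplying out,
\begin{equation}\label{e.G}
|\re G_j(\gamma+i\xi)-G_j(\gamma)|\le\xi\im G_j(\gamma+i\xi),\qquad j=0,1.
\end{equation}
Moreover $(\log P)'(u)=\int_0^\infty e^{-ut}(1+e^{-t/2})^{-1}dt$ is positive, decreasing and convex. It follows that on $[0,\frac12]$ the function $G_1$ increases, $m_l$ decreases for $l\ge2$, and $G_0/G_1$ does not increase.

\emph{Step 3.} Let $k(\xi)=\frac{G_1(\gamma)}{G_1(1/2)}\frac{\sin\pi\gamma}{\cosh\pi\xi}$, so that $k\le\sin\pi\gamma<1$. At $z=\gamma+i\xi$, \eqref{e.G} yields
\begin{align*}
\re m_0&=\frac{\sin\pi\gamma\,\re G_0+\sinh\pi\xi\,\im G_0}{\cosh\pi\xi-\cos\pi\gamma}>\frac{G_0(\gamma)\sin\pi\gamma}{\cosh\pi\xi}\ge k(\xi)m_0(\tfrac12),\\
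\re m_1&=-\frac{\sin\pi\gamma\,\re G_1-\sinh\pi\xi\,\im G_1}{\cosh\pi\xi+\cos\pi\gamma}>-\frac{G_1(\gamma)\sin\pi\gamma}{\cosh\pi\xi}=k(\xi)m_1(\tfrac12).
\end{align*}
Both left sides tend to $+\infty$ with $\xi$, by Stirling's formula. For $l\ge2$ the two factors of $m_l$ have imaginary parts of opposite signs, so $\re m_l\ge m_l(\gamma)\ge m_l(\frac12)\ge m_2(\frac12)>0$. Altogether $\re m_l(\gamma+i\xi)\ge k(\xi)m_l(\frac12)+c$ for all $l$ and $\xi$, and \eqref{e.goal} follows from \eqref{e.copos}.
\end{proof}

\subsection{Joining windows}
In this subsection $\varphi(r)=p_0r^{\beta_0}+p_1r^\beta$, where $\beta_0\le\beta<\frac12$, $p_0\ge0$ and $p_1>0$. Constants do not depend on $p_0$ and $p_1$.

\begin{lemma}\label{l.key}
Let $\beta<\gamma<\frac12$ and $D\ge0$, and let $h\ge0$ be measurable. Suppose that a profile $W$ satisfies $a_W(1)+\sup_{B_{1/2}}W\le\varphi(1)$ and
\[\cL W\le D+\varphi(|x|)+h\quad\text{in }B_{1/2}\cap\{W>|x|\varphi(|x|)\}.\]
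Then for $r\le1$
\[a_W(r)\le D+C\varphi(r)+Cr^\gamma\Big(\int_{B_{1/2}}h^2|x|^{-n-2\gamma}dx\Big)^{1/2}.\]
\end{lemma}

\begin{proof}
Let $Z=64|x|\varphi(|x|)$. By homogeneity $a_Z\le C\varphi$ and $|\cL Z|\le C\varphi(|x|)$. Let $\chi$ be a cutoff equal to $1$ on $B_{1/4}$ and supported in $B_{1/2}$. The function $Y=(\chi W-Z)_+$ is supported in $\overline{B_{1/8}}$, and
\[Y=W-Z+(Z-\chi W)_+-(1-\chi)W.\]
By \eqref{e.zero} and \eqref{e.far}, $\cL Y\le D+C_1\varphi(|x|)+h$ in $\{Y>0\}$. Since $a_W\le a_Y+C\varphi$ on $(0,1]$, it suffices to bound $a_Y(r)$.

Put $D'=D+C_1\varphi(r)$. If $\lambda_Y(\R^n)\le D'$ we are done. Otherwise choose $\theta>0$ with $\lambda_{\min\{Y,\theta\}}(\R^n)=D'$, and let $V=(Y-\theta)_+$. In $\{V>0\}$ the function $\min\{Y,\theta\}$ is at its maximum, so $\cL\min\{Y,\theta\}\ge D'$ there. Hence
\[\cL V\le h+C_1\varphi(|x|)\one_{\{|x|>r\}}\quad\text{in }\{V>0\}.\]
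Let $\|V\|^2=\int V^2|x|^{-n-2-2\gamma}dx$. Lemma \ref{l.hardy} and the Cauchy--Schwarz inequality give
\[\|V\|\le C\Big(\int_{B_{1/2}}h^2|x|^{-n-2\gamma}dx\Big)^{1/2}+Cr^{-\gamma}\varphi(r).\]
Finally $a_Y(r)\le D'+a_V(r)\le D'+Cr^\gamma\|V\|$.
\end{proof}

Call a window \emph{$\Lambda$-good}, for $\Lambda\ge1$, if each of its subwindows $J$ satisfies $a_J\le D_J+\Lambda\varphi$ on $(0,1]$.

\begin{lemma}\label{l.join}
Consider a chain with $a_{0,m}(1)\le\varphi(1)$.
\begin{enumerate}[label=(\roman*)]
\item A window $(s,t]$ with $A_k=\emptyset$ for $s<k<t$ is $C$-good.
\item The union of two adjacent $\Lambda$-good windows is $C\Lambda$-good. Consequently the union of $Q\ge2$ consecutive $\Lambda$-good windows is $Q^C\Lambda$-good.
\end{enumerate}
\end{lemma}

\begin{proof}
Only subwindows with $D_J\le\varphi(1)$ need attention, and for these $W_J\le C\varphi(1)$ in $B_{1/2}$ by \eqref{e.sup}. In (i), \eqref{e.chain} gives $\cL W_J\le D_J$ in $B_1\cap\{W_J>0\}$, and we apply Lemma \ref{l.key} with $C\varphi$ and $h=0$.

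In (ii), let $j$ be the junction and $J=(s,t]$ with $s<j<t$. If $s'$ minimizes $c_k$ over $s\le k\le j$, then $D_{s,t}=D_{s,s'}+D_{s',t}$. Since $(s,s']$ is $\Lambda$-good, we may assume that $s=s'$, that is, $D_{s,j}=0$. Then $W_{s,j}\le C\Lambda|x|\varphi(|x|)$ in $B_{1/2}$ by \eqref{e.sup}. Where $W_J$ exceeds this bound we have $\tau(x)>j$, and \eqref{e.LS} gives
\[\cL W_J(x)\le c_s-c_\tau+D_{\tau,t}+C\Lambda\varphi(|x|)\le D_J+C\Lambda\varphi(|x|).\]
Apply Lemma \ref{l.key} with $C\Lambda\varphi$. The last claim follows by joining the windows in pairs, $\lceil\log_2Q\rceil$ times.
\end{proof}

\subsection{Counting returns}
We now show that $c_k$ can return to a low level only a few times, if a definite displacement occurs between the returns.

\begin{lemma}\label{l.count}
Let $\beta_0\le\beta<\frac12$, and let $\rho=e^{-L}$ with $L$ large. Consider a chain with all $c_k\ge0$ and $a_{0,m}(1)\le1$. If $t_0<\dots<t_Q$ satisfy $c_{t_i}\le\rho^\beta$ and $a_{t_{i-1},t_i}(\rho)\ge\rho^\beta$, then $Q\le L^C$.
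\end{lemma}

\begin{proof}
Fix $\beta<\beta'<\gamma<\frac12$ and a small $\ep>0$, to be chosen. For a window $J$ let
\[E_J=\{W_J>0\}\cap B_1\setminus B_\rho,\qquad\mathfrak m(J)=\int_{E_J}|x|^{-n}dx\le|S^{n-1}|L.\]
Take $H=\lceil L^2\rceil+1$ and an integer $p>|S^{n-1}|/\ep$. We suppose that $Q\ge H^{p+1}$ and derive a contradiction. Call the windows $(t_{i-1},t_i]$ \emph{units}.

\emph{Step 1.} We claim that there are windows $J'\subset J$ with the same right endpoint, each a union of at least $H$ units, such that
\begin{equation}\label{e.pair}
\int_\rho^1\frac{a_{J'}(r)}{a_J(r)}\frac{dr}r\le1,\qquad\mathfrak m(J)-\mathfrak m(J')\le\ep L.
\end{equation}
Take a window of $H^{p+1}$ units and cut it into $H$ equal blocks. Let $x_i(r)$ be the value of $a(r)$ for the union of the first $i$ blocks. For $\rho\le r\le1$ we have $\rho^\beta\le x_i\le1$, so
\[\sum_{i=2}^H\frac{x_i-x_{i-1}}{x_i}\le\log\frac{x_H}{x_1}\le L.\]
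Hence the first inequality in \eqref{e.pair} holds for some $i$, with $J'$ the $i$-th block and $J$ the union of the first $i$ blocks. If the second inequality fails, we repeat the construction inside $J'$. Each failure lowers $\mathfrak m$ by at least $\ep L$, so we succeed within $p$ rounds.

\emph{Step 2.} Write $a=a_J$. Then $D_J\le\rho^\beta$, and $a(r)\ge H\rho^\beta$ for $r\ge\rho$. Define $q(x)=1$ where $W_{J'}(x)=0<W_J(x)$, and $q(x)=a_{J'}(|x|)/a(|x|)$ elsewhere. Then $0\le q\le1$, and by \eqref{e.pair} and \eqref{e.LS}
\begin{gather*}
\int_{B_1\setminus B_\rho}q|x|^{-n}dx\le\ep L+C,\\
\cL W_J\le\rho^\beta+d\,q(x)a(|x|)\quad\text{in }B_1\cap\{W_J>0\}.
\end{gather*}
Fix $\theta$ with $d\theta^{\beta_0}=\frac14$, and let $\rho\le r\le\frac18$. For $|x|\le\theta r$ the last right side is at most $(d+1)\rho^\beta+\frac14a(r)\le\frac12a(r)$, by \eqref{e.crude}. In view of \eqref{e.sup}, Lemma \ref{l.key} applies with $D=\frac12a(r)$, $h=d\,q\,a(|x|)\one_{\{|x|>\theta r\}}$ and $\varphi(s)=Cs^{\beta'}$. For $y(r)=r^{-\beta'}a(r)$ it gives
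\[y(r)^2\le C+C\int_{\theta r<|x|<1}q(x)\,y(|x|)^2|x|^{-n}dx.\]
Since $y(\theta r)\le Cy(r)$, and $y\le C$ on $[\theta/8,1]$, the same inequality holds for all $r\in[\rho,1]$ with the integral taken over $r<|x|<1$. Gronwall's inequality gives $y(\rho)\le Ce^{C\ep L}$, with $C$ independent of $\ep$. Thus $H\rho^\beta\le a(\rho)\le C\rho^{\beta'-C\ep}$. If $C\ep<\beta'-\beta$, this is false for large $L$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p.decay}]
Let $\Delta(r)$ be the supremum of $a_{0,m}(r)$ over all chains with $c_k\ge c_0=0$ and $a_{0,m}(1)\le1$. Put $\beta_*=\liminf_{r\to0}\log\Delta(r)/\log r$. By \eqref{e.crude}, $\beta_*\ge\beta_0$. We must show that $\beta_*\ge\frac12$. If not, fix $0<\beta_1<\beta_*<\beta<\frac12$. For small $R$ define $\rho>R$ by $\rho^\beta=R^{\beta_1}$.

Take a chain as above, and let $\mathcal T$ consist of $0$ and the indices $k$ for which $A_k$ meets $B_R$. By Lemma \ref{l.crude}, $c_k\le C\Delta(R)\le\rho^\beta$ for $k\in\mathcal T$. Starting from $t_0=0$, let $t_i$ be the first later element of $\mathcal T$ with $a_{t_{i-1},t_i}(\rho)\ge\rho^\beta$, for as long as there is one. Lemma \ref{l.count} bounds the number of the $t_i$ by $|\log R|^C$. Cut $(0,m]$ at each $t_i$, at its predecessor in $\mathcal T$, and at $\max\mathcal T$. Each resulting window $J$ either has $a_J(\rho)<\rho^\beta$, or has no index in $\mathcal T$ except possibly its last.

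Rescale $B_R$ to $B_1$ and let $\varphi(r)=\rho^\beta\big((Rr/\rho)^{\beta_0}+r^\beta\big)$. The rescaled chain has $a_{0,m}(1)\le\Delta(R)\le\varphi(1)$. Windows of the first kind are $1$-good, by \eqref{e.crude} for the original chain. Those of the second kind are $C$-good by Lemma \ref{l.join}(i). Lemma \ref{l.join}(ii) now yields $\Delta(Rr)\le|\log R|^C\varphi(r)$.

Choose $r=R^\kappa$, where $\kappa\beta=\beta_0(1-\beta_*/\beta)$. Then $(R/\rho)^{\beta_0}\le R^{\kappa\beta}$, and so
\[\Delta(R^{1+\kappa})\le2|\log R|^CR^{\beta_1+\kappa\beta}.\]
It follows that $(1+\kappa)\beta_*\ge\beta_1+\kappa\beta$. Letting $\beta_1\uparrow\beta_*$ gives $\beta_*\ge\beta$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{t.schauder}}
Subtracting $g_0$ from each $g_k$ and adding $\cN g_0$ to each $\phi_k$, we may assume that $g_0=0$. Let $M=\max_k[\nabla g_k]_\beta$ and $E=\max_k[\phi_k]_\beta$, and fix $\gamma\in(\beta,\frac12)$.

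\emph{Step 1.} We freeze the forcing. Let $h_0=0$, and let $h_k$ be the continuous solution of
\[\min\{\cN h_k+\phi_k(0),\ h_k-h_{k-1}\}=0\ \text{ in }B_2,\qquad h_k=g_k\ \text{ outside }B_2.\]
Its harmonic extension solves a thin obstacle problem, so $h_k\in C^{1,\beta}_{\rm loc}(B_2)$ by \cite[Theorem 1]{RS} and induction. Put $\nu_0=0$ and $\nu_k=\cN h_k+\phi_k(0)\ge0$ in $B_2$.

Let $\psi$ be the multiple of $(4-|x|^2)_+^{1/2}$ with $\cN\psi=2E$ in $B_2$. Then $|h_k-g_k|\le\psi\le CE$, by induction. Indeed, where $h_k>g_k+\psi$ we have $h_k>h_{k-1}$, hence $\cN(h_k-g_k-\psi)\le0$, and the maximum principle applies. The other bound is symmetric.

\emph{Step 2.} Fix $x\in B_{1/2}$ and let $j$ be the last index with $\nu_j(x)=0$. Then $h_k(x)=h_j(x)$ for $k\ge j$. The functions $(h_k-h_j)(x+\cdot)$ and the numbers $c_k=\nu_k(x)$, for $j\le k\le m$, form a chain with $c_k\ge c_j=0$.

The function $g_m-g_j$ is nonnegative and at most $CE$ at $x$, so its gradient at $x$ is at most $C(E+M)$. Therefore $(h_m-h_j)(y)\le C(E+M)(1+|y|)^{3/2}$. The first inequality in \eqref{e.crude}, with $r=\frac18$, gives $a_{j,m}(1)\le C(E+M)$. By Proposition \ref{p.decay},
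\[a_{j,m}(r)\le C(E+M)r^\gamma.\]
Let $|\bar x-x|=r/2\le\frac1{16}$. Let $k>j$ be the last index with $h_k\not\equiv h_{k-1}$ in $B_r(x)$, or $k=j$ if there is none. Lemma \ref{l.crude} gives $\nu_k(x)\le Ca_{j,m}(r)$, while $\nu_k(\bar x)\ge0$. Applying \eqref{e.far} to $h_m-h_k$, we find
\[\nu_m(x)-\nu_m(\bar x)\le\nu_k(x)-\nu_k(\bar x)+Ca_{j,m}(r)\le C(E+M)r^\gamma.\]
Thus $[\cN h_m]_\gamma\le C(E+M)$ in $B_{1/2}$.

\emph{Step 3.} Let $T$ be the first order Taylor polynomial of $g_m$ at $0$, so that $|h_m-T|\le C(E+M)(1+|y|)^{3/2}$. Apply the interior Schauder estimate for $\cN$ to a cutoff of $h_m-T$. The part that was cut off contributes a function whose gradient is bounded by $C(E+M)$. We get $[\nabla h_m]_\gamma\le C(E+M)$ in $B_{1/4}$. For $\theta<\frac14$, then, $g_m$ differs in $B_\theta$ from an affine function by at most $C\theta^{1+\gamma}M+CE$.

The same holds for each $g_k$. The hypotheses, $M$ and $E$ are invariant under $g_k\mapsto r^{-1-\beta}g_k(x+r\,\cdot)$ and $\phi_k\mapsto r^{-\beta}\phi_k(x+r\,\cdot)$. Campanato's characterization of $C^{1,\beta}$ therefore gives $M\le C\theta^{\gamma-\beta}M+C\theta^{-1-\beta}E$, and we choose $\theta$ small.\qed

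\section{Spatial regularity of obstacle solutions}

By compactness it suffices to bound the final state $\Omega_m$ of the discrete evolution, uniformly along some sequence of partitions of $[0,t]$ whose mesh tends to zero. If $\sigma_m$ is constant, then $\partial\Omega_m$ is a Lipschitz free boundary of the unconstrained Bernoulli problem, and it is smooth with uniform bounds \cite{Ca,KN}. We therefore assume that $\sigma_m$ is not constant. By Lemma \ref{l.memory}(ii),
\begin{equation}\label{e.range}
I(\Omega_k)\supset I_0\cup\{f_0,\dots,f_k\}\qquad\text{for }0\le k\le m.
\end{equation}

\begin{proof}[Proof of Theorem \ref{t.log}(i)]
Given a partition, add for each of its points $s$ two times at which $F$ attains its maximum and its minimum over $[0,s]$. By \eqref{e.range}, the new discrete evolution advances only at high records and recedes only at low records. By Lemma \ref{l.memory}(i), $\Omega_m$ is obtained from $\Omega_0$ in at most $N+1$ steps. Apply Theorem \ref{t.onestep} to each of them, starting with $\omega(r)=r^\alpha$.
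\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}(iii)]
For an initial segment $k\le j$ of the evolution let $M=\max_{k\le j}[\nabla v_k]_\beta$, with the seminorms taken over $\overline{\Omega_k\cap U}$.

\emph{Step 1.} We find $M_0\ge[\nabla v_0]_\beta$ with the following property. For each $M_1$ there is $\eta>0$ such that, if $M\le M_1$ and $|f_k-f_0|\le\eta$ for $k\le j$, then $M\le M_0$.

Let $\ep>0$ be small. At $x_0\in\partial\Omega_0$ choose coordinates with $x_0=0$ and inner normal $e_d$, and let $w_k$ be the hodograph transform of $v_k/\sigma_0(x_0)$. Choose $r_0$, independent of $x_0$, so that $|\nabla w_0|\le\ep/2$ in $B^+_{2r_0}$. Let $\eta$ be small, depending on $M_1$, $\ep$ and $r_0$. By \eqref{e.contract} and compactness, every $w_k$ is then defined in $B^+_{r_0}$ and satisfies $|\nabla w_k|\le\ep$ and $|w_k|\le\ep r_0$ there. In particular $f_k\sigma_k$ stays close to $f_0\sigma_0(x_0)$ in this chart, and one of the two thresholds is never reached. Say it is $q_-$; otherwise use $-w_k$. The traces $w_k(\cdot,0)$ are then nondecreasing in $k$. By \eqref{e.hodo} there are constants $b_k$ such that $\bA_d(\nabla w_k)\le b_k$ on $\{y=0\}$, with equality where $w_k>w_{k-1}$.

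Take a cutoff $\chi$ equal to $1$ in $B_{r_0/2}$ and supported in $B_{r_0}$. Let $g_k$ be the trace of $\chi w_k$, let $H_k$ be its harmonic extension, and put
\[Y_k=\chi w_k-H_k,\qquad G_k=\chi G(\nabla w_k)-w_k\nabla\chi.\]
Then $Y_k=0$ on $\{y=0\}$ and $\Delta Y_k=\nabla\chi\cdot\bA(\nabla w_k)-\dv G_k$. Since $|DG(p)|\le C|p|$, the Schauder estimate in the half-space gives
\[[\nabla Y_k]_\beta+[G_k]_\beta\le C\ep M+C(r_0),\]
where $C$ does not depend on $\ep$, $r_0$ or $M_1$, and $C(r_0)$ does not depend on $M_1$. On $\{y=0\}$,
\[\chi\,(b_k-\bA_d(\nabla w_k))=\cN g_k+\phi_k,\qquad\phi_k:=\chi b_k-\partial_yY_k-G_k\cdot e_d.\]
Theorem \ref{t.schauder} bounds $[\nabla g_k]_\beta$, and hence $[\nabla(\chi w_k)]_\beta$, by $C\ep M+C(r_0)$. The charts cover the part of $\Omega_k$ within distance $cr_0$ of $\partial\Omega_k$, and standard estimates apply elsewhere. So $M\le C\ep M+C(r_0)$, which proves the claim once $C\ep\le\frac12$.

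\emph{Step 2.} By Theorem \ref{t.onestep} with $\omega(r)=r^\beta$, there is $M_1\ge M_0$ such that $[\nabla v_{k-1}]_\beta\le M_0$ implies $[\nabla v_k]_\beta\le M_1$. Take the corresponding $\eta$. By induction, $[\nabla v_k]_\beta\le M_0$ up to the first time $t_1$ at which $|F-F(0)|=\eta$. We are done unless $t_1<t$, and in that case we include $t_1$ in the partition.

By \eqref{e.range}, after $t_1$ the direction of motion can change only when $F$ crosses the interval between $F(0)$ and $F(t_1)$. The number of such crossings is bounded in terms of $\eta$, $T$ and the modulus of continuity of $F$. Lemma \ref{l.memory}(i) and that many applications of Theorem \ref{t.onestep}, plus one, complete the proof.
\end{proof}

\section{Optimality of the estimates}\label{s.example}

Let $K=\overline{B_1}$ and $\Omega_0=B_2(-\ep e_d)$, with $\ep>0$ so small that $I(\Omega_0)\ne\emptyset$. By uniqueness all states below are axially symmetric. We regard their radii and slopes as functions of the angle $\theta\in[0,\pi]$ between $x$ and $e_d$.

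In $\Omega_0\cap U\cap\{x_1>0\}$ the function $(x_1\partial_d-(x_d+\ep)\partial_1)v_0$ is harmonic. It is positive on $\partial K$ and zero on the rest of the boundary. Hopf's lemma therefore gives
\begin{equation}\label{e.sigma0}
\sigma_0'(\theta)<0\qquad\text{for }0<\theta<\pi.
\end{equation}

\subsection{Moving fronts}

\begin{lemma}\label{l.ratio}
Let $\Omega\subsetneq\Omega'$ be axially symmetric states whose boundaries coincide for $\theta\in[\vartheta,\pi]$. Then $\sigma_{\Omega'}/\sigma_\Omega$ is strictly decreasing on $[\vartheta,\pi]$.
\end{lemma}

\begin{proof}
The ratio exceeds $1$ by \eqref{e.hopf}. Suppose that it is below $c$ at $\theta_1$ and above $c$ at $\theta_2$, where $\vartheta<\theta_1<\theta_2<\pi$. The function $h=v_{\Omega'}-cv_\Omega$ is harmonic in $\Omega\cap U$ and negative on $\partial K$. On $\partial\Omega$ it is nonnegative, and it vanishes there for $\theta\ge\vartheta$. Just inside $\partial\Omega$, it is negative at the angle $\theta_1$ and positive at the angle $\theta_2$.

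By the maximum principle, a path in $\{h<0\}$ joins the first of these boundary points to $\partial K$. Likewise a path in $\{h>0\}$ joins the second to a point of $\partial\Omega$ with $\theta<\vartheta$. The projections of these paths to the meridian region $\{1\le|x|\le R_\Omega(\theta)\}$ have interlaced endpoints. So they meet, which is impossible. Hence the ratio is nonincreasing. If it were equal to $c$ on an interval, $h$ would have zero Cauchy data on an open part of $\partial\Omega$, and would vanish identically.
\end{proof}

\begin{lemma}\label{l.front}
Let $\Omega$ be an axially symmetric state whose slope $\sigma$ is nonincreasing.
\begin{enumerate}[label=(\roman*)]
\item If $\sigma$ is strictly decreasing on $[0,\frac\pi2]$, there is $f>\max I(\Omega)$ such that $S_f$ moves the boundary exactly on $[0,\frac\pi2)$. The ratio $\sigma_{S_f\Omega}/\sigma$ is strictly decreasing on $[\frac\pi2,\pi]$.
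\item If $\sigma$ is strictly decreasing on $[\frac\pi2,\pi]$, there is $f<\min I(\Omega)$ such that $S_f$ moves the boundary exactly on $(\frac\pi2,\pi]$. The ratio $\sigma_{S_f\Omega}/\sigma$ is strictly decreasing on $[0,\frac\pi2]$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (i). Part (ii) is the same, with $\theta$ replaced by $\pi-\theta$ and the two domains exchanged in Lemma \ref{l.ratio}. For $f\ge f_*:=q_+/\sigma(0)$ let $R^f$ and $\sigma^f$ be the radius and slope of $S_f\Omega$. By Lemma \ref{l.comp} and Proposition \ref{p.FKP} they are continuous in $(f,\theta)$, and $R^f$ is nondecreasing in $f$. Let $\vartheta(f)=\sup\{\theta:R^f(\theta)>R_\Omega(\theta)\}$, with $\vartheta(f_*)=0$. This function is lower semicontinuous, and $f\sigma^f(\vartheta(f))=q_+$.

We have $f\sigma^f<q_+$ on $(\vartheta(f),\pi]$, by hypothesis if $f=f_*$ and by Lemma \ref{l.ratio} otherwise. On compact subsets this persists for nearby $f$, and it prevents motion there. Hence $\vartheta$ is continuous. At $f=q_+/\sigma(\frac\pi2)$ the equator has moved, by \eqref{e.hopf}. So $\vartheta(f)=\frac\pi2$ for some $f>f_*$. Each $\theta<\frac\pi2$ equals $\vartheta(f')$ for some $f'<f$. If $S_f$ did not move this point, we would have $f\sigma^f(\theta)>f'\sigma^{f'}(\theta)=q_+$, which is impossible.
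\end{proof}

The new slope is constant on the half that moved and strictly decreasing on the other half. So we can apply (i) and (ii) alternately, starting from $\Omega_0$ and any $f_0\in I(\Omega_0)$. This gives states $\Omega_k=S_{f_k}\Omega_{k-1}$ with $f_0<f_1>f_2<\cdots$. If $F$ is smooth, monotone between integers and $F(k)=f_k$, then $\Omega(k)=\Omega_k$. On $[0,N+1]$ this forcing changes monotonicity $N$ times.

\subsection{Asymptotics at the equator}

\begin{proof}[Proof of Theorem \ref{t.log}(ii)]
All the $\partial\Omega_k$ are tangent at a common point $x_0$ with $\theta=\frac\pi2$. In the meridian plane through $x_0$, let $w_k(s,y)$ be the planar hodograph transform of $v_k/\sigma_k(x_0)$, with $s>0$ on the side $\theta<\frac\pi2$. Put $z=s+iy$. Since $x_0$ is off the axis, \eqref{e.hodo} gives
\[\dv(\nabla w_k+G(\nabla w_k))=b_k,\]
where $b_k$ is a smooth function of $(z,w_k,\nabla w_k)$. For odd $k$, on $\{y=0\}$,
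\[w_k=w_{k-1}\ \text{ for }s\le0,\qquad\bA_2(\nabla w_k)=0\ \text{ for }s\ge0.\]
For even $k$ the sides are exchanged. Each $w_k$ is $C^{1,2/5}$, so $G(\nabla w_k)=O(|z|^{4/5})$.

\emph{Step 1.} We have $w_0(s,0)=as^2+O(s^3)$ for some $a$. Lemma \ref{l.mixed} gives $w_1=\kappa\re z^{3/2}+O(|z|^{9/5})$, and we claim that $\kappa\ne0$.

Suppose that $\kappa=0$. Write $\bA(\nabla w_1)=A\nabla w_1$ with a H\"older continuous matrix $A$, where $A(0)$ is the identity. Schauder estimates in dyadic half-annuli give $|\nabla w_1|\le C|z|^{4/5}$. Thus $G(\nabla w_1)=O(|z|^{8/5})$ and $b_1=b_1(0)+O(|z|^{4/5})$. Let $p=as^2+(\frac12b_1(0)-a)y^2$. Lemma \ref{l.mixed}, applied to $w_1-p$, gives $w_1=p+O(|z|^{9/4})$. By the same Schauder estimates, $r^{-2}w_1(r\,\cdot)\to p$ in $C^1$ on half-annuli. Hence $\bA_2(\nabla w_1(s,0))=o(|s|)$, which says that $\sigma_1'(\frac\pi2)=0$. But $\sigma_1/\sigma_0$ decreases on $[\frac\pi2,\pi]$, and this contradicts \eqref{e.sigma0}.

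\emph{Step 2.} We show by induction that, on the side that moves at step $k$,
\begin{equation}\label{e.expansion}
w_k(s,0)=|s|^{3/2}p_k(\log|s|)+O(|s|^{9/5}),
\end{equation}
where $p_k$ is a real polynomial of degree exactly $k-1$. The case $k=1$ is Step 1. At step $k+1$ that side is pinned, and after a reflection we may take it to be $\{s<0\}$. The map $Q\mapsto\im Q(\cdot+i\pi)$ sends $t^j$ to $j\pi t^{j-1}$ plus lower order terms. So there is a real polynomial $Q$ of degree $k$ with $\im Q(t+i\pi)=p_k(t)$.

The harmonic function $\re(z^{3/2}Q(\log z))$ equals $|s|^{3/2}p_k(\log|s|)$ on the negative axis, and its normal derivative vanishes on the positive axis. Subtract it from $w_{k+1}$ and apply Lemma \ref{l.mixed}. This gives \eqref{e.expansion} for $k+1$, with $p_{k+1}$ equal to $Q$ plus a constant.

Taking $T=k=N+1$ proves the stated asymptotics. For $\alpha=\frac12$, start instead from $\Omega_1$, which is $C^{1,1/2}$ by Theorem \ref{t.onestep}, and stop at $\Omega_{N+2}$.
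\end{proof}

\begin{proof}[Proof of Theorem \ref{t.log}(iii)]
By \eqref{e.hopf} and the monotonicity in $\theta$, the range of $\sigma_k$ is contained in that of $\sigma_{k-1}$. So the $f_k$ lie in a compact subset of $(0,\infty)$. The radii $R_k$ converge, because they are monotone in $k$ on each half. If they were bounded in $C^{1,\beta}$, they would converge in $C^1$, and the slopes $\sigma_k$ would converge uniformly. Since $\sigma_k(\frac\pi2)$ is alternately the maximum and the minimum of $\sigma_k$, the limit domain would have constant slope. By the dilation argument of Lemma \ref{l.comp}, it would be a ball centered at the origin. But its normal at $x_0$ is that of $\Omega_0$, which is not radial.
\end{proof}

\appendix
\section{Technical results}

\begin{lemma}\label{l.corrector}
Let $\gamma\in(1,3)\setminus\{2\}$, and let $G$ be a continuous vector field in $B_1^+$ with $|G|\le|X|^{\gamma-1}$. There is a continuous $\zeta\in H^1(B_1)$, even in $y$, with $|\zeta|\le C|X|^\gamma$ and
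\[\int_{B_1^+}(\nabla\zeta+G)\cdot\nabla\psi=0\qquad\text{for all }\psi\in C_c^\infty(B_1).\]
\end{lemma}

\begin{proof}
Extend the tangential components of $G$ evenly and the normal component oddly. Let $\Phi$ be the fundamental solution of $-\Delta$. Let $T(X,Y)$ be the Taylor polynomial of $\nabla\Phi(X-Y)$ at $X=0$ of degree $j=\lfloor\gamma\rfloor$, which is harmonic in $X$. Then
\[\zeta(X)=\int_{B_1}\big(\nabla\Phi(X-Y)-T(X,Y)\big)\cdot G(Y)\,dY\]
is even and solves $-\Delta\zeta=\dv G$. The region $|Y|<2|X|$ contributes $O(|X|^\gamma)$ term by term, since $\gamma>j$. Elsewhere the kernel is $O(|X|^{j+1}|Y|^{-d-j})$, and $\gamma<j+1$.
\end{proof}

\begin{lemma}\label{l.mixed}
Let $\gamma\in(\frac32,\frac52)\setminus\{2\}$. Let $w$ be $C^1$ in a closed upper half-disc centered at $0$, and let $\dv(\nabla w+G)=b$. Here $G=O(|z|^{\gamma-1})$ and $b=O(|z|^{\gamma-2})$ are continuous. Suppose that, on $\{y=0\}$, $w_y+G_2=0$ for $s>0$ and $w=O(|s|^\gamma)$ for $s<0$. Then $w=\kappa\re z^{3/2}+O(|z|^\gamma)$ for some $\kappa\in\R$.
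\end{lemma}

\begin{proof}
Replacing $G_2$ by $G_2-\int_0^yb$, we may assume that $b=0$. With $\zeta$ from Lemma \ref{l.corrector}, the even extension of $w-\zeta$ is harmonic off the negative axis. In the variable $\xi=\sqrt z$ it is harmonic in a right half-disc, even in $\im\xi$, and $O(|\xi|^{2\gamma})$ on the imaginary axis. Since $2\gamma$ is not an integer, Poisson's formula writes it as $O(|\xi|^{2\gamma})$ plus a harmonic polynomial of degree at most $4$ that vanishes on that axis. By symmetry this polynomial is $\kappa_0\re\xi+\kappa\re\xi^3$, and $\kappa_0=0$ because $w$ is Lipschitz.
\end{proof}

\end{document}
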